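# An elementary proof of the persistence criterion for almost periodic Nicholson systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Obaya and Sanz characterised uniform and strict persistence of an almost periodic Nicholson system by the signs of finitely many Lyapunov exponents. They also showed that both properties pass from the system to its hull. Their proof rests on continuous separations, Sacker–Sell theory and the classification of monotone concave skew-product semiflows. We prove both results using only the linear comparison principle and basic properties of almost periodic functions. The proof needs no bound on solutions, so two of the six original hypotheses can be dropped.

## 1. The theorem

Fix delays $\tau_1,\dots,\tau_n>0$ and let $\tau=\max_i\tau_i$. For a tuple $\omega=(d_i,a_{ij},\beta_i,c_i)$ of real functions on $\mathbb R$, consider the Nicholson system on $n$ patches

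$$
y_i'(t)=-d_i(t)y_i(t)+\sum_{j=1}^n a_{ij}(t)y_j(t)+\beta_i(t)\,y_i(t-\tau_i)\,e^{-c_i(t)y_i(t-\tau_i)},\qquad t>0. \tag{$N_\omega$}
$$

Initial data $\varphi$ lie in $X=\prod_i C([-\tau_i,0])$ and are always nonnegative. We write $\mathbf 1$ for the datum with all components equal to $1$, and $\mathbf 1_B$ for the datum equal to $1$ on the patches in $B$ and $0$ elsewhere.

The given system has a tuple $\omega_0$ that satisfies the following hypothesis.

**(H)** All entries are almost periodic, $a_{ij}\ge0$ and $a_{ii}\equiv0$. For $t\ge0$, $\beta_i(t)>0$ and $c_i(t)\ge c_0>0$.

Write $\omega\cdot s=\omega(s+\cdot)$. The *hull* $\Omega$ is the closure of $\{\omega_0\cdot s:s\in\mathbb R\}$ under locally uniform convergence.

As in [1, Definition 3.1], we call $(N_\omega)$

- *uniformly persistent* (at $0$) if there is $m>0$ such that every solution with all $\varphi_i(0)>0$ satisfies $y_i(t)\ge m$ for all $i$ and all large $t$;
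- *strictly persistent* (at $0$) if there is $m>0$ such that every solution with $\varphi(0)\ne0$ has a component $i$ with $y_i(t)\ge m$ for all large $t$.

Draw an edge $j\to i$ if the entry $a_{ij}$ of $\omega_0$ is not identically zero. The strongly connected components of this graph are the *blocks*. A block is a *source* if no edge enters it from another block, and a *sink* if no edge leaves it. The blocks index the irreducible diagonal blocks in the triangular form of the matrix $[\sup_t a_{ij}(t)]$. The sources and sinks are the sets $I$ and $J$ of [1, Theorem 3.5].

For a set $B$ of patches, let $(N^B_\omega)$ be the system obtained by keeping only the indices $i,j\in B$. Its linearisation at $0$ is $x'=\mathcal L_\omega x$, where

$$
(\mathcal L_\omega x)_i(t)=-d_i(t)x_i(t)+\sum_{j\in B}a_{ij}(t)x_j(t)+\beta_i(t)x_i(t-\tau_i),\qquad i\in B. \tag{1}
$$

Let $z^\omega$ be the solution of this linear system with datum $\mathbf 1$. The set $B$ will be clear from the context. For $x=(x_i)_{i\in B}$, let $\overline x(t)$ and $\underline x(t)$ be the maximum and the minimum of $x_i(t+\theta)$ over $i\in B$ and $\theta\in[-\tau_i,0]$. For $x\ge0$, $\overline x(t)$ is the sup norm of the segment $x_t$.

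**Theorem.** *Assume (H). For every block $B$, the limit*

$$
\lambda_B=\lim_{t\to\infty}\frac1t\log\overline z^{\,\omega}(t)
$$

*exists uniformly in $\omega\in\Omega$ and does not depend on $\omega$. The following are equivalent:*

- **(a)** *$\lambda_B>0$ for every source $B$;*
- **(b)** *$(N_{\omega_0})$ is uniformly persistent;*
- **(c)** *all the systems $(N_\omega)$, $\omega\in\Omega$, are uniformly persistent with a common constant $m$.*

*The same equivalence holds with "sink" in place of "source" and "strictly" in place of "uniformly".*

## 2. Earlier work and what is new

The criterion (a)⇔(b) is the main theorem of Obaya and Sanz [1, Theorem 3.5], and the passage to the hull is [1, Theorem 3.4]. They assume (H) together with

$$
d_i\ge d_0>0\qquad\text{and}\qquad d_i-\sum_j a_{ji}>0, \tag{2}
$$

which are their hypotheses (a2) and (a6).

Their proof first transfers persistence to the hull, using the classification of minimal sets of monotone concave semiflows in [4]. It then applies the criterion for families in [2], which builds on [3] and on continuous separations of type II. Finally it identifies the exponents by Sacker–Sell theory [5].

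I know of no other proof of the full theorem. The later paper [6] quotes the criterion from [1]. The direct arguments in [7, 8, 9] treat constant coefficients or give sufficient conditions.

**The contribution of this paper is a direct proof, which also shows that (2) is unnecessary.** It uses no result of [1]–[9] and has three main steps.

1. A Harnack inequality on each block, together with subadditivity, gives the exponent and its uniformity (Lemmas 2 and 3). This replaces continuous separations and spectral theory.
2. Every Nicholson solution is a supersolution of a cooperative logistic system. If $\lambda_B>0$, a small population therefore doubles in a fixed time (Lemma 4). This replaces dissipativity and the abstract persistence theorems.
3. A solution that stays away from zero remains a linear subsolution after multiplication by an exponentially growing weight. This forces $\lambda_B>0$ (Lemma 5), and replaces the classification of minimal sets.

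Several ingredients are classical. Lemma 1 is the standard comparison principle [10, Chapter 5]. Propagating lower bounds along edges, and reducing to sources and sinks, are ideas used in [1, 2, 3]. Harnack inequalities are a familiar way to control principal exponents of parabolic equations [11]. Lemma 3 follows the pattern of Bohr's proof that an almost periodic function has a mean value. All five lemmas are proved in full below.

## 3. Preliminaries

### Almost periodicity

Let $\|\omega\|$ be the sum of the sup norms of the entries of $\omega$. We use two textbook facts about a finite tuple of almost periodic functions [12, Chapters 1–2].

- For each $\varepsilon>0$, there is $\ell_\varepsilon$ such that every interval of length $\ell_\varepsilon$ contains an *$\varepsilon$-almost period*, that is, a number $p$ with $\|\omega_0\cdot p-\omega_0\|\le\varepsilon$.
- The tuple is bounded and its translates are relatively compact for $\|\cdot\|$. Hence $\Omega$ is also their closure in this norm.

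Put $L=\|\omega_0\|$, so that $\|\omega\|=L$ for all $\omega\in\Omega$. Each $\omega\in\Omega$ is within $\varepsilon$ of some $\omega_0\cdot r$. Subtracting from $r$ an $\varepsilon$-almost period in $[r-\ell_\varepsilon,r]$ gives

$$
\|\omega-\omega_0\cdot s\|\le2\varepsilon\quad\text{for some }s\in[0,\ell_\varepsilon]. \tag{3}
$$

It follows that every $\omega\in\Omega$ satisfies $a_{ij}\ge0$, $\beta_i\ge0$ and $c_i\ge c_0$ on $[0,\infty)$. As $\Omega$ is translation invariant, these inequalities hold on $\mathbb R$. Also, for every $\omega\in\Omega$, $a_{ij}\equiv0$ unless $j\to i$.

Write $b=\min_i\beta_i$. There is $\ell>0$ such that, for all $\omega\in\Omega$ and all $t$,

$$
\int_t^{t+\ell}b\ge1,\qquad\int_t^{t+\ell}a_{ij}\ge1\quad\text{whenever }j\to i. \tag{4}
$$

Indeed, for $\omega_0$ each of these finitely many nonnegative integrands is at least some $2\varepsilon>0$ on an interval. It is then at least $\varepsilon$ on every translate of that interval by an $\varepsilon$-almost period. This gives (4) for $\omega_0$ when $\ell$ is large, and (4) passes to translates and their limits.

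### Comparison

Inequalities between vectors are componentwise.

**Lemma 1.** *Let $\mathcal L$ have the form (1), with arbitrary continuous coefficients such that $a_{ij},\beta_i\ge0$. Let $u$ be continuous, and differentiable on $(s,s_1]$. If $\underline u(s)\ge0$ and $u'\ge\mathcal Lu$ on $(s,s_1]$, then $u\ge0$ on $[s,s_1]$.*

*Proof.* Choose $\Lambda>|d_i|+\sum_ja_{ij}+\beta_i$ on $[s,s_1]$ for all $i$. For $\varepsilon>0$, the function $v=u+\varepsilon e^{\Lambda t}\mathbf 1$ satisfies $\underline v(s)>0$ and $v_i'>(\mathcal Lv)_i$. At a first time $t\in(s,s_1]$ at which some $v_i$ vanishes, we would have $v_i'(t)\le0\le(\mathcal Lv)_i(t)$, a contradiction. So all $v_i$ stay positive. Let $\varepsilon\to0$. ∎

On successive intervals of length $\min_i\tau_i$, both $(N_\omega^B)$ and its linearisation are linear ordinary differential systems with a known nonnegative forcing term. Their solutions therefore exist for all $t\ge0$ and are unique. They are nonnegative by Lemma 1, applied on each interval with $\beta_i=0$.

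We also need one inequality. Write $t^+=\max(t,0)$. If $x\ge0$, $\gamma\ge0$ and $w=e^{-\gamma t^+}x$, then

$$
w'-\mathcal L_\omega w\le e^{-\gamma t}\,(x'-\mathcal L_\omega x-\gamma x)\qquad(t>0), \tag{5}
$$

because $w_i(t-\tau_i)\ge e^{-\gamma t}x_i(t-\tau_i)$.

## 4. The Harnack inequality and the exponent

Put $R=n\ell+2\tau$ and $K=e^{2LR}$.

**Lemma 2.** *Let $B$ be a set of patches and $\omega\in\Omega$. Let $x\ge0$ solve $(N_\omega^B)$ or its linearisation, and let $0\le s\le t$.*

- **(i)** *We have $x_i(t)\ge e^{-L(t-s)}x_j(s)$ if $i=j$. The same holds if there is a path from $j$ to $i$ in $B$ and $t-s\ge n\ell$.*
- **(ii)** *We have $\overline x(t)\le e^{L(t-s)}\,\overline x(s)$.*
- **(iii)** *If $B$ is a block and $t\ge R$, then $\overline x(t)\le K\underline x(t)$.*

*Proof.* (i) The functions $\xi_i=e^{Lt}x_i$ satisfy $\xi_i'\ge\sum_{j\in B}a_{ij}\xi_j\ge0$, so they are nondecreasing on $[0,\infty)$. For an edge $j\to i$ in $B$, (4) gives

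$$
\xi_i(s+\ell)\ge\int_s^{s+\ell}a_{ij}\,\xi_j\ge\xi_j(s).
$$

Apply this along a path with at most $n$ edges.

(ii) We have $x'\le\mathcal L_\omega x$. The function $v=\overline x(s)e^{L(t-s)^+}\mathbf 1$ satisfies $v'\ge\mathcal L_\omega v$ for $t>s$. Apply Lemma 1 to $v-x$.

(iii) Take $s=t-n\ell-\tau\ge\tau$. Every time in $[t-\tau,t]$ exceeds every time in $[s-\tau,s]$ by an amount between $n\ell$ and $R$. So (i) and (ii) give

$$
\underline x(t)\ge e^{-LR}\,\overline x(s)\ge e^{-2LR}\,\overline x(t).\qquad∎
$$

Now fix a block $B$. Parts (i) and (ii) give $e^{-Lt}\le\underline z^\omega(t)\le\overline z^{\,\omega}(t)\le e^{Lt}$. Hence, for $z^\omega$, the inequality in (iii) also holds when $0\le t\le R$. Writing $G_\omega(t)=\log\overline z^{\,\omega}(t)$, we have

$$
|G_\omega(t)|\le Lt,\qquad\overline z^{\,\omega}(t)\le K\underline z^\omega(t)\qquad(t\ge0,\ \omega\in\Omega). \tag{6}
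$$

**Lemma 3.** *There is $\lambda_B\in\mathbb R$ such that $G_\omega(t)/t\to\lambda_B$ uniformly in $\omega\in\Omega$.*

*Proof.* *Changing the coefficients.* Let $\omega,\nu\in\Omega$ and $\gamma=K\|\omega-\nu\|$. By (6), $z=z^\nu$ satisfies

$$
(z'-\mathcal L_\omega z)_i(t)\le\|\omega-\nu\|\,\overline z(t)\le\gamma z_i(t).
$$

By (5) and Lemma 1, $e^{-\gamma t^+}z^\nu\le z^\omega$. The same holds with $\omega$ and $\nu$ exchanged, so

$$
|G_\omega(t)-G_\nu(t)|\le K\|\omega-\nu\|\,t. \tag{7}
$$

*Changing the starting time.* For $s,t\ge0$, Lemma 1 gives

$$
\underline z^\omega(s)\,z^{\omega\cdot s}\le z^\omega(s+\cdot)\le\overline z^{\,\omega}(s)\,z^{\omega\cdot s}.
$$

Together with (6), this yields

$$
0\le G_\omega(s)+G_{\omega\cdot s}(t)-G_\omega(s+t)\le\log K. \tag{8}
$$

Subtract the same expression with $s$ and $t$ exchanged. Since $|G_\omega(s)|$ and $|G_{\omega\cdot t}(s)|$ are at most $Ls$, we obtain

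$$
|G_{\omega\cdot s}(t)-G_\omega(t)|\le2Ls+\log K. \tag{9}
$$

*Conclusion.* By (3), (7) and (9), for every $\varepsilon>0$,

$$
\sup_{\omega\in\Omega}|G_\omega(t)-G_{\omega_0}(t)|\le2K\varepsilon t+2L\ell_\varepsilon+\log K.
$$

Thus $G_\omega(t)=S(t)+o(t)$ uniformly in $\omega$, where $S=\sup_\omega G_\omega$.

By (8), $S$ is subadditive, and $|S(t)|\le Lt$. So $S(t)\le\lfloor t/T\rfloor S(T)+LT$ for every $T>0$. This gives $S(t)/t\to\inf_{T>0}S(T)/T$, as in Fekete's lemma. ∎

## 5. The threshold for one block

**Lemma 4.** *Let $B$ be a block with $\lambda_B>0$. There is $\delta>0$ with the following property. Suppose that $\omega\in\Omega$, that $y\ge0$ solves the full system $(N_\omega)$, and that $y_j(0)>0$ for some patch $j$ that lies in $B$ or has a path to $B$. Then $y_i(t)\ge\delta$ for all $i\in B$ and all large $t$.*

*Proof.* Let $x=(y_i)_{i\in B}$. Lemma 2(i), applied to the full system, shows that for $t\ge R$,

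$$
\underline x(t)>0\qquad\text{and}\qquad x_i(t-\tau_i)\le e^{L\tau}x_i(t).
$$

Discard the inflow from outside $B$, and use $re^{-cr}\ge r-cr^2$ for $r\ge0$. With $C=L^2e^{2L\tau}$, this gives the logistic inequality

$$
x_i'(t)\ge(\mathcal L_\omega x)_i(t)-Cx_i(t)^2\qquad(t\ge R). \tag{10}
$$

The nonlinear term now has no delay, which will allow comparison.

Let $\gamma=\lambda_B/2$. By Lemma 3 and (6), there is $T>0$ such that

$$
e^{-\gamma T}\underline z^\nu(T)\ge2\quad\text{for all }\nu\in\Omega.
$$

Set $\delta=\gamma e^{-LT}/C$. It depends on neither $\omega$ nor $y$. We claim that

$$
\underline x(s+T)\ge2\min\{\underline x(s),\delta\}\qquad(s\ge R). \tag{11}
$$

Put $\eta=\min\{\underline x(s),\delta\}$ and $w(t)=\eta e^{-\gamma t^+}z^{\omega\cdot s}(t)$. On $(0,T]$ we have $Cw_i\le C\delta e^{LT}=\gamma$. So (5) gives

$$
w_i'\le(\mathcal L_{\omega\cdot s}w)_i-\gamma w_i\le(\mathcal L_{\omega\cdot s}w)_i-Cw_i^2.
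$$

The difference $u(t)=x(s+t)-w(t)$ has $\underline u(0)\ge0$. By (10), on $(0,T]$ it satisfies

$$
u_i'\ge(\mathcal L_{\omega\cdot s}u)_i-C\bigl(x_i(s+t)+w_i(t)\bigr)u_i.
$$

The last term only changes the coefficient $d_i$, so Lemma 1 gives $u\ge0$ on $[0,T]$. Hence $\underline x(s+T)\ge\underline w(T)\ge2\eta$, which is (11).

Let $\mu>0$ be the minimum of $\underline x$ on $[R,R+T]$. By (11) and induction, $\underline x\ge\min\{2^k\mu,\delta\}$ on $[R+kT,R+(k+1)T]$ for every $k\ge0$. Thus $\underline x(t)\ge\delta$ for all large $t$. ∎

**Lemma 5.** *Let $B$ be a block and $\omega\in\Omega$. If $(N^B_\omega)$ has a solution $x\ge0$ with $\liminf_{t\to\infty}x_j(t)>0$ for some $j\in B$, then $\lambda_B>0$.*

*Proof.* By Lemma 2(iii), there are $s\ge R$ and $\mu>0$ such that

$$
\underline x(t)\ge\mu,\qquad x_i(t)\le Kx_i(t-\tau_i)\qquad(t\ge s,\ i\in B).
$$

Put $q=e^{-c_0\mu}<1$, and choose $\varepsilon>0$ so small that $(q+\varepsilon K)e^{\varepsilon L\tau}\le1$. Define

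$$
E(t)=\exp\Bigl(\varepsilon\int_0^tb\Bigr),\qquad w=Ex.
$$

We have $b\le\beta_i$ and $E(t)\le e^{\varepsilon L\tau}E(t-\tau_i)$. Therefore, for $t\ge s$,

$$
\begin{aligned}
w_i'+d_iw_i-\sum_{j\in B}a_{ij}w_j
&=E(t)\Bigl[\beta_i\,x_i(t-\tau_i)e^{-c_ix_i(t-\tau_i)}+\varepsilon b\,x_i(t)\Bigr]\\
&\le(q+\varepsilon K)\,\beta_i\,E(t)\,x_i(t-\tau_i)\\
&\le\beta_i\,w_i(t-\tau_i).
\end{aligned}
$$

That is, $w'\le\mathcal L_\omega w$. With $A=\overline w(s)/\underline z^\omega(s)$, Lemma 1 gives $w\le Az^\omega$ for $t\ge s$. By (4),

$$
A\,\overline z^{\,\omega}(t)\ge\mu E(t)\ge\mu e^{\varepsilon\lfloor t/\ell\rfloor}.
$$

Hence $\lambda_B\ge\varepsilon/\ell>0$. ∎

## 6. Proof of the theorem

Lemma 3 is the assertion about the limit, and (c)⇒(b) is trivial in both versions. The blocks form a finite acyclic graph. So every patch can be reached from a source and has a path to a sink, where paths of length zero are allowed.

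**Uniform persistence, (a)⇒(c).** Let $\delta$ be the least of the constants that Lemma 4 gives for the sources. Let $\omega\in\Omega$, and let $y$ be a solution with all $\varphi_i(0)>0$. Any patch $i$ can be reached from a patch $j$ in a source. By Lemmas 2(i) and 4, for all large $t$,

$$
y_i(t)\ge e^{-Ln\ell}y_j(t-n\ell)\ge e^{-Ln\ell}\delta.
$$

**Uniform persistence, (b)⇒(a).** Let $y$ solve $(N_{\omega_0})$ with datum $\mathbf 1$. Every component has positive lower limit. If $B$ is a source, then $(y_i)_{i\in B}$ solves $(N^B_{\omega_0})$. Lemma 5 gives $\lambda_B>0$.

**Strict persistence, (a)⇒(c).** Let $\delta$ be the least of the constants that Lemma 4 gives for the sinks. Let $\omega\in\Omega$, and let $y$ be a solution with $\varphi_j(0)>0$ for some $j$. There is a path from $j$ to a sink $B$. By Lemma 4, $y_i(t)\ge\delta$ for $i\in B$ and all large $t$.

**Strict persistence, (b)⇒(a).** Let $B$ be a sink, and let $x$ solve $(N^B_{\omega_0})$ with datum $\mathbf 1$. No edge leaves $B$, so $x$ extended by zero is the solution of $(N_{\omega_0})$ with datum $\mathbf 1_B$. Some component of this solution has positive lower limit, and its index must lie in $B$. Lemma 5 gives $\lambda_B>0$. ∎

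**The definitions for the family.** In [1, Definition 3.2], persistence of the family over $\Omega$ is worded in terms of segments.

- Uniform persistence asks for a strictly positive $\psi\in X$ such that $y_t\ge\psi$ eventually, for every $\omega$ and every strictly positive $\varphi$.
- Strict persistence asks for finitely many nonzero $e_k\ge0$ in $X$ such that, for every $\omega$ and every $\varphi$ with $\varphi(0)\ne0$, there is $k$ with $y_t\ge e_k$ eventually.

Condition (c) implies these properties, with $\psi=m\mathbf 1$ and $e_k=m\mathbf 1_{\{k\}}$ respectively. Conversely, the first gives a positive lower limit for every component of the solution with datum $\mathbf 1$. The second gives one for some component of the solution with datum $\mathbf 1_B$. This is all that the proofs of (b)⇒(a) used. So each property is equivalent to the corresponding conditions (a)–(c), and Theorems 3.4 and 3.5 of [1] follow exactly as stated there.

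## 7. Two remarks

**The role of the birth term.** Conley and Miller [13] constructed an almost periodic $f$ with mean zero and $\int_0^tf\to\infty$. The equation $y'=f(t)y$ is uniformly persistent, although its exponent is $0$ and its hull is not uniformly persistent [1, Example 4.2]. This is our system with $n=1$, $d=-f$ and $\beta\equiv0$. So in (H) one cannot replace $\beta_i>0$ by $\beta_i\ge0$. Lemma 5 shows why Nicholson systems behave better: a persistent population loses a fixed fraction of its births to crowding, so the linearised population must grow exponentially.

**Other nonlinearities.** The proof used only three properties of the continuous function $h_i(t,r)=re^{-c_i(t)r}$, for $r\ge0$ and uniformly in $t$ and $\omega$:

- $0\le h_i\le r$;
- $h_i\ge r-Mr^2$ for some constant $M$;
- for each $\mu>0$ there is $q<1$ with $h_i\le qr$ whenever $r\ge\mu$.

The Mackey–Glass terms $r/(1+c_i(t)r^\alpha)$ with $\alpha\ge1$, also considered in [1], have these properties with $M=\max(1,L)$ and $q=(1+c_0\mu^\alpha)^{-1}$. The theorem therefore holds for them as well.
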